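# Exact threshold for electric field domains, metastability and undamped photocurrent oscillations in the discrete drift model of a photoexcited superlattice

Claude

*Autonomous unpublished manuscript*

## Abstract

The discrete drift model of an undoped photoexcited superlattice is analyzed rigorously, for an N-shaped velocity curve. We find an explicit critical photoexcitation $\gamma_*$, independent of the number $N$ of wells and of the ratio of tunneling to recombination times. Below it every solution, at every bias, relaxes exponentially to the uniform state. Above it stationary domains exist. The threshold can be strictly lower than the linear one previously identified with the onset of domains. We also prove (i) that the metastable non-uniform profiles found below threshold have a lifetime between constant multiples of $N$ and $N\ln^2N$; (ii) a necessary and sufficient condition for the linear stability of domains in long superlattices; and (iii) that for every $N\ge3$ an explicit open class of velocity curves gives stable undamped oscillations, even with a neutral contact.

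**Key words:** superlattices; global stability; electric field domains; Hopf bifurcation.

## I. Introduction

Kwok et al. [1] observed damped oscillations of the photocurrent while electric field domains formed in an illuminated, undoped superlattice. Bonilla, Galán, Cuesta, Martínez and Molera [2] explained them with the following dimensionless model, where $j=1,\dots,N$:

$$E_j-E_{j-1}=n_j-p_j,\tag{1}$$
$$\beta\dot E_j+v(E_j)\,n_j=J,\tag{2}$$
$$\dot p_j=\gamma-n_jp_j,\tag{3}$$
$$\frac1N\sum_{j=1}^NE_j=\phi,\qquad E_0=E_1.\tag{4}$$

Here $E_j$, $n_j$ and $p_j$ are the field and the electron and hole densities in well $j$. The current is $J$, the bias $\phi$, the photoexcitation $\gamma$, and $\beta$ is the ratio of tunneling to recombination times.

Reference [2] shows that the uniform state is linearly stable at every bias if

$$\gamma<\gamma_1=\min_{v'(E)<0}\left(\frac{v(E)}{2v'(E)}\right)^2,$$

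and takes $\gamma_1$ as the onset of stationary domains. Its conclusions on the stability of domains, the damping of oscillations and metastability rest on numerical calculations. Later work [3–8] is compared with ours in the Discussion. To our knowledge, none of it determines the fate of arbitrary initial data for (1)–(4).

We show that the global dynamics is governed by a different threshold:

$$\boxed{\ \sqrt{\gamma_*}=\inf_{\substack{0<E<E'\\ v(E)>v(E')}}\ \frac{(E'-E)\,v(E)\,v(E')}{v(E)^2-v(E')^2}\ }\tag{5}$$

Our assumptions are as follows.

1. The curve $v$ is $C^2$ on $[0,\infty)$, with $v$ and $v'$ bounded and $v(0)=0$. It has $v'>0$ on $[0,E_M)$ and $(E_m,\infty)$, and $v'<0$ on $(E_M,E_m)$. Also $v(E_m)>0$ and $\bar v\equiv\sup v>v(E_M)$.
2. We have $N\ge2$ and $\beta,\gamma,\phi>0$. The initial fields and densities are positive and satisfy (1) and (4).

We write $s=\sqrt\gamma$, $v_j=v(E_j)$ and $d_j=E_j-E_{j-1}$, so that $d_1=0$.

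Solutions stay positive. Indeed, $n_1=p_1$, $J=N^{-1}\sum v_jn_j$, and for $j\ge2$

$$\dot n_j=\gamma-n_jp_j+(v_{j-1}n_{j-1}-v_jn_j)/\beta .$$

At a first time when some variable vanished, a vanishing density would have derivative at least $\gamma$, which is impossible. Then $J>0$, and a vanishing field would have $\beta\dot E_j=J>0$, also impossible. Hence $0<E_j<N\phi$ and $p_j\le p_j(0)+\gamma t$, and solutions exist for all $t\ge0$.

## II. Steady states

A stationary well has $n_jp_j=\gamma$. Thus $n_j=\nu(d_j)$ and $p_j=\nu(-d_j)$, where

$$\nu(d)=s\,g(d/2s),\qquad g(x)=x+\sqrt{1+x^2}=e^{\operatorname{arsinh}x}.$$

The stationary profiles are the solutions of

$$v(E_j)\,\nu(d_j)=J,\qquad j=1,\dots,N.\tag{6}$$

This is the mapping $E_{j-1}=f(E_j)$ of Ref. [2], with $f(E)=E-J/v+\gamma v/J$ and

$$f'(E_j)=1+(n_j+p_j)\,v'(E_j)/v_j .$$

Since $d_1=0$, we have $J=s\,v(E_1)$. The first jump $E\to E'$ of a non-uniform profile is therefore a zero of

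$$F(E,E')=v(E')\,\nu(E'-E)-s\,v(E).$$

### A. The uniform solution

The state $E_j=\phi$, $n_j=p_j=s$ always exists. Every pair in (5) has $v(E')\ge v(E_m)$, so $\sqrt{\gamma_*}\ge v(E_m)/(2\sup|v'|)>0$. The next estimate excludes other steady states below $\gamma_*$.

**Lemma 1.** *If $\gamma<\gamma_*$, there is $A_0\in(0,\bar v/2]$, depending only on $v$ and $\gamma$, such that for all $R>0$ and all $E,E'>0$ with $d=E'-E\ge-R$,*

$$\operatorname{sgn}(d)\,F(E,E')\ge A|d|,\qquad A=\frac{A_0\,s}{s+R}.$$

*Proof.* Take $E_-<E_+$, and put $v_\pm=v(E_\pm)$, $D=E_+-E_-$, $x=D/2s$ and $\rho=\sqrt{\gamma/\gamma_*}<1$. Since $\sinh\ln(v_-/v_+)=(v_-^2-v_+^2)/(2v_-v_+)$, Eq. (5) gives $v_-\le v_+g(\rho x)$. As $g'\ge1$ on $[0,\infty)$,

$$F(E_-,E_+)\ge sv_+[g(x)-g(\rho x)]\ge\tfrac12(1-\rho)v_+D .$$

Also $F(E_-,E_+)\ge s(v_+-v_-)$. Therefore $F(E_-,E_+)\ge A_0D$, with

$$A_0=\min\Big\{s\min_{[0,E_M/2]}v',\ \ \tfrac12(1-\rho)\inf_{[E_M/2,\infty)}v\Big\}.$$

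For downward jumps, use $F(E_+,E_-)=-F(E_-,E_+)/g(x)$ and $g(x)\le1+D/s$. ∎

### B. Two-domain solutions

Let $\gamma>\gamma_*$. By (5), $F<0$ at some pair $0<E<E'$, whereas $F>0$ when $E<E'<E_M$. The set of such ordered pairs is connected, so $F(W_0,W_1)=0$ for some $0<W_0<W_1$.

Set $J=s\,v(W_0)$, so that $s\,v(W_1)<J\le s\,v(E_M)$. Whenever $s\,v(W_i)<J$, the equation $v(W)\nu(W-W_i)=J$ has a root $W_{i+1}>W_i$, because its left side tends to infinity with $W$. This root again satisfies $s\,v(W_{i+1})<J$. The sequence is bounded since $\bar v>v(E_M)$. It increases from $E_L=W_0$ to a limit $E_H$ with $s\,v(E_H)=J$.

We call any such sequence a *wall*. For each $N$ and $1\le k<N$, it gives a steady state

$$E_j=E_L\quad(j\le k),\qquad E_{k+i}=W_i\quad(1\le i\le N-k),\tag{7}$$

at the bias determined by (4).

*Remark.* Letting $E'\to E$ in (5) gives $\gamma_*\le\gamma_1$. The inequality can be strict. Put $\ell=\ln v$ and

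$$G(E,d)=\operatorname{arsinh}(d/2s)+\ell(E+d)-\ell(E),$$

so that $F(E,E+d)=s\,v(E)(e^{G}-1)$. Let $E_c$ minimize $\ell'$. Suppose that $v$ is smooth near $E_c$ and that $\ell'''(E_c)>0$, and define the shape parameter

$$\sigma=1-\frac{|\ell'(E_c)|^3}{\ell'''(E_c)}.\tag{8}$$

At $\gamma=\gamma_1$, Taylor expansion gives

$$G(E_c-d/2,d)=\ell'''(E_c)\,(4\sigma-3)\,d^3/24+o(d^3).$$

Thus $\gamma_*<\gamma_1$ whenever $\sigma<3/4$. In that case domains exist below the threshold given in Ref. [2]. An isolated Lorentzian peak has $\sigma=0$ (see Sec. V).

## III. The phase diagram

### A. $0<\gamma<\gamma_*$

**Theorem 1.** *If $\gamma<\gamma_*$, then for every $N$, $\beta$ and $\phi$ the uniform state is stable and every solution converges to it exponentially. If $\gamma>\gamma_*$, then for every $N$ and $\beta$ there is a bias at which this fails.*

The second statement was proved in Sec. II B. For the first, we replace the hole density by $q_j=\gamma/p_j-p_j$, so that $p_j=\nu(-q_j)$. This is the net charge with which the holes would be in equilibrium. Subtracting consecutive equations (2) removes the current, and we obtain the exact system

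$$\beta\dot d_j=-F(E_{j-1},E_j)+v_j\theta_j\,(q_j-d_j)+v_{j-1}(n_{j-1}-s)\qquad(j\ge2),\tag{9}$$
$$\dot q_j=\sqrt{q_j^2+4\gamma}\;(d_j-q_j)\qquad(j\ge1).\tag{10}$$

Here $\theta_j\in(0,1)$ is the mean of $\nu'$ between $-q_j$ and $-d_j$.

Put $U_j=\max(|d_j|,|q_j|)$, $U_0=0$ and $L=5\bar v/2\beta$. From $n_j=d_j+\nu(-q_j)$ we have $|n_j-s|\le2U_j$.

**Lemma 2.** *Let $\gamma<\gamma_*$ and $R\ge1$. If $d_j\ge-R$ on $[t',t]$, then*

$$U_j(t)\le\tfrac54e^{-\kappa(t-t')}U_j(t')+L\int_{t'}^te^{-\kappa(t-\tau)}U_{j-1}(\tau)\,d\tau.\tag{11}$$

*Here $\kappa=\kappa(R)\ge\kappa_0/R$, and $\kappa_0>0$ depends only on $v$, $\beta$ and $\gamma$.*

*Proof.* With $A$ from Lemma 1, set $\eta=2\bar v/(2\bar v+A)\in[4/5,1)$ and

$$V=\max(|d_j|,\eta|q_j|).$$

The right derivative of $V$ is the largest derivative among those of the functions $\pm d_j$, $\pm\eta q_j$ that equal $V$.

If $\pm d_j=V$ and $j\ge2$, then $\pm(q_j-d_j)\le(\eta^{-1}-1)V=AV/2\bar v$. Equation (9) and Lemma 1 give

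$$\pm\beta\dot d_j\le-\tfrac12AV+2\bar v\,U_{j-1}.$$

If $\pm\eta q_j=V$, Eq. (10) gives $\pm\eta\dot q_j\le-2s(1-\eta)V$. For $j=1$ only this case is needed.

The right derivative of $V$ is thus at most $-\kappa V+(2\bar v/\beta)U_{j-1}$, where $\kappa=\min\{A/2\beta,\,2s(1-\eta)\}$. Integrate, and use $V\le U_j\le\frac54V$. ∎

We may always take $R=\max(1,N\phi)$. Induction on $j$ in (11) then yields

$$U_j(t)\le\Big(2+\frac{2L}{\kappa}\Big)^{j}e^{-\kappa t/2}\,\max_iU_i(0).\tag{12}$$

Since $|E_j-\phi|\le\sum_i|d_i|$, Theorem 1 follows. In particular, all photocurrent oscillations below $\gamma_*$ are damped, whatever their initial amplitude.

### B. $\gamma>\gamma_*$

Above the threshold the question is which domain states are stable. We call a state linearly stable if all its eigenvalues have negative real part. The following is proved in the Appendix.

**Theorem 2.** *(a) Consider a nondecreasing stationary profile for which the numbers $v'(E_j)/v(E_j)$ are positive, and the ratio of the largest to the smallest is less than $17+12\sqrt2\approx33.97$. It is linearly stable for every $N$ and $\beta$.*

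*(b) Fix $\beta$, $\gamma$ and a wall with $v'(E_L)\ne0$, $v'(E_H)>0$ and $f'(W_i)\neq0$ for all $i\ge0$. There is $N_0$ such that, for all $N\ge N_0$ and all $1\le k<N$, the state (7) is linearly stable if and only if*

$$f'(E_j)>0\quad(2\le j\le N)\qquad\text{and}\qquad v'(E_L)\,\frac{d\phi}{dJ}>0.\tag{13}$$

*The derivative $d\phi/dJ$ is taken along the stationary branch through the state.*

When the low field domain lies in the region of negative differential resistance, stable states therefore occur only where the current–voltage branch has *negative* slope.

## IV. Lifetime of the metastable state

The simulations of Ref. [2] begin with extra carriers in the first well, and show a non-uniform profile that persists and then slowly disappears. Accordingly, take

$$E_j(0)=\phi,\qquad n_1(0)=p_1(0)=s+\zeta,\qquad n_j(0)=p_j(0)=s\quad(j\ge2),$$

with $0<\zeta\le1$. Suppose $v'(\phi)<0$, and fix $\delta>0$ such that $v'\le v'(\phi)/2$ on $[\phi-\delta,\phi+\delta]$. Define the lifetime $T$ as the total time during which $\max_j|E_j-\phi|>\delta$.

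**Theorem 3.** *Let $\gamma<\gamma_*$. There are $c,C>0$, independent of $N$ and $\zeta$, such that for all large $N$:*

*(a) $T\le CN\ln^2N$;*

*(b) $T\ge cN$ if $\zeta\ge e^{-cN}$;*

*(c) $T=0$ if $\zeta\le e^{-CN}$.*

So the uniform state attracts every solution, and yet an exponentially small disturbance drives the sample away from it for a long time. All constants below are independent of $j$, $N$ and $\zeta$. By (10), $U_1(t)\le2\zeta e^{-2st}$ and $U_j\le\max(2,N\phi)$.

*Proof of (a).* Put $\omega=\kappa(1)/2$ and $K=1/(1-e^{-\omega})$. We construct times $t_j$, with $t_{j+1}\ge t_j+1$, such that

$$U_j(t)\le e^{-\omega(t-t_j)}\qquad(t\ge t_j).$$

We can take $t_1=\omega^{-1}\ln2$. Suppose $t_1,\dots,t_j$ are known. For $t\ge t_j$, the first $j$ fields differ by at most $K$ and their sum is at most $N\phi$. Hence

$$d_{j+1}\ge-E_j\ge-R_j,\qquad R_j=N\phi/j+K.$$

Choose $t'=t_j+O(1)$ with $L\int_{t'}^\infty U_j\,d\tau\le\frac12$. Lemma 2 with $R=R_j$ gives $U_{j+1}\le1$ from a time $t''=t'+O(R_j\ln N)$ onward. From then on it applies with $R=1$, and gives

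$$U_{j+1}(t)\le(\tfrac54+L/\omega)\,e^{-\omega(t-t'')}.$$

We may thus take $t_{j+1}=t_j+O(R_j\ln N)$. Summing over $j$ gives $t_N=O(N\ln^2N)$. For $t\ge t_N$ we have $|E_j-\phi|\le Ke^{-\omega(t-t_N)}$, which proves (a).

If the fields are bounded independently of $N$, each step costs $O(1)$ and the same argument gives $T=O(N)$.

*Proof of (b).* The difference $\Delta=E_N-E_1$ starts at zero and satisfies

$$\dot\Delta=\mu(t)\Delta+\frac{v_1(n_1-s)-v_N(n_N-s)}{\beta},\qquad \mu=-\frac s\beta\int_0^1v'(E_1+x\Delta)\,dx .$$

Here $|\mu|\le M\equiv s\sup|v'|/\beta$. With $m(t)=\int_0^t\mu\,d\tau$,

$$e^{-m(t)}\Delta(t)=\frac1\beta\int_0^te^{-m}v_1(n_1-s)\,d\tau-\frac1\beta\int_0^te^{-m}v_N(n_N-s)\,d\tau.\tag{14}$$

From $\dot n_1=\gamma-n_1^2$ we get $\zeta e^{-(2s+1)t}\le n_1-s\le1$. Thus $\beta\dot E_1\ge-\bar v(s+1)$, and $E_1\ge\phi/2$ up to the time $t_0=\beta\phi/[2\bar v(s+1)]$. For $t\ge t_0$ the first term in (14) is therefore at least $2c_0\zeta$, with $c_0>0$.

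Since $U_j(0)=0$ for $j\ge2$, iteration of (11) gives $U_N(t)\le2\zeta(Lt)^{N-1}/(N-1)!$. The second term in (14) therefore has modulus at most $2\zeta e^{Mt}(Lt)^N/N!$. Choose $c_1>0$ with $Lc_1e^{1+Mc_1}\le\frac12$. At $t=c_1N$ this bound is at most $2^{1-N}\zeta$, which is below $c_0\zeta$ for large $N$. Hence

$$c_0\zeta\,e^{m(c_1N)}\le\Delta(c_1N)\le N\phi .$$

Whenever all fields are within $\delta$ of $\phi$, we have $\mu\ge\mu_0\equiv s|v'(\phi)|/2\beta$. It follows that

$$\mu_0c_1N-(\mu_0+M)\,T\le m(c_1N)\le\ln\frac{N\phi}{c_0\zeta}.$$

For $\zeta\ge e^{-\mu_0c_1N/2}$ and large $N$, this gives $T\ge\mu_0c_1N/[4(\mu_0+M)]$.

*Proof of (c).* As long as all $|d_j|\le1$, Eq. (12) holds with $\kappa=\kappa(1)$. It gives $\sum_jU_j\le2N\zeta\,(2+2L/\kappa)^N$. If $\zeta\le e^{-CN}$ with $C$ large, this is less than $\min(1,\delta)$. By continuity the bound then holds for all time. ∎

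## V. Undamped oscillations of the photocurrent

Reference [2] found only damped oscillations and regarded this as a property of (1)–(4). Theorem 1 confirms that property below $\gamma_*$, but it does not hold in general.

**Theorem 4.** *Let $N\ge3$. Let $v$ be smooth near $E_c$ with $\ell'''(E_c)>0$, and suppose that the parameter (8) satisfies*

$$\frac1N<\sigma<\frac2N-\frac1{N^2}.\tag{15}$$

*For every $\beta>0$ and every $\gamma>\gamma_1$ sufficiently close to $\gamma_1$, there is an open interval of biases on which (1)–(4) has an orbitally asymptotically stable periodic solution with nonconstant current.*

Condition (15) can be met for every $N$. Let the falling flank of $v$ be a Lorentzian on a constant background, $v=B+1/(1+\xi^2)$, with $\xi$ proportional to $E-E_M$. The point $E_c$ lies at $\xi^2=z$, where

$$B=\frac{1-z}{(1+z)(3z-1)},\qquad\sigma=\frac{12z(1-z)}{1+6z-3z^2},\qquad\tfrac13<z\le1 .$$

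Thus $\sigma$ takes every value in $[0,1)$ as $B$ varies.

### A. Reduction to a planar system

The subspace $d_j=q_j=0$ $(j\le N-2)$ is invariant. On it put $x=d_{N-1}$ and $y=d_N$, so that $E_1=\phi-(2x+y)/N$. Put also $z_1=q_{N-1}-x$ and $z_2=q_N-y$. Equation (9) becomes

$$\beta\dot x=s\,v_1\big[1-e^{G(E_1,x)}\big]+v_{N-1}\theta_{N-1}z_1,$$
$$\beta\dot y=s\,v_{N-1}\big[g(x/2s)-e^{G(E_1+x,y)}\big]-v_{N-1}\theta_{N-1}z_1+v_N\theta_Nz_2 .$$

Write $s_1=\sqrt{\gamma_1}$, $v_c=v(E_c)$ and $\chi=\ell'''(E_c)/2$. Define $\varepsilon>0$ by $1/2s=1/2s_1-\chi\varepsilon^2$. Since $\ell'(E_c)=-1/2s_1$ and $\ell''(E_c)=0$, we have for $a,d=O(\varepsilon)$

$$G(E_c+a,d)=\chi d\,\big[-\varepsilon^2+a^2+ad+\sigma d^2/3+O(\varepsilon^3)\big].$$

Now rescale:

$$\phi=E_c+\varepsilon\psi,\quad x=2s_1\chi\varepsilon^3X,\quad y=\varepsilon Y,\quad z_1=2s_1\chi\varepsilon^5Z_1,\quad z_2=\varepsilon^3Z_2 .$$

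Define

$$u=\psi-Y/N,\qquad h(Y)=1-u^2,\qquad H(Y)=Yh-uY^2-\sigma Y^3/3.$$

With $\mathbf X=(X,Y)$, $\mathbf Z=(Z_1,Z_2)$ and $\mathbf P=(hX,\,X+H)$, the equations above and (10) read

$$\beta\dot{\mathbf X}=\varepsilon^2\big[s_1v_c\chi\,\mathbf P+\tfrac12v_c\mathbf Z+O(\varepsilon)\big],$$
$$\beta\dot{\mathbf Z}=-s_1v_c\chi\,\mathbf P-(2\beta s_1+\tfrac12v_c)\,\mathbf Z+O(\varepsilon).$$

The right sides are smooth in the variables and in $(\psi,\varepsilon)$, including at $\varepsilon=0$.

At $\varepsilon=0$ there is a manifold of equilibria which is a graph over $\mathbf X$ and is normally attracting. By Fenichel's theorem [9], a compact piece of such a manifold persists for small $\varepsilon$ as an attracting, locally invariant graph. This graph is of class $C^r$ in the variables and parameters, for any fixed $r$. In the time $\tau=\varepsilon^2s_1v_c\chi\,t/(\beta+v_c/4s_1)$, the flow on it is

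$$\frac{dX}{d\tau}=h(Y)\,X+O(\varepsilon),\qquad\frac{dY}{d\tau}=X+H(Y)+O(\varepsilon).\tag{16}$$

### B. The Hopf bifurcation

At $\varepsilon=0$, Eq. (16) has the equilibrium $u=-1$, that is,

$$Y_0=N(\psi+1),\qquad X_0=Y_0^2\,(\sigma Y_0/3-1).$$

Its Jacobian has determinant $2X_0/N$ and trace

$$H'(Y_0)=\frac{Y_0}{N}\,\big[2(N-1)-(N\sigma-1)Y_0\big].$$

As $\psi$ varies, the trace has a simple zero at $Y_0=2(N-1)/(N\sigma-1)$. By (15), $Y_0>2N$ there. Also $X_0>0$, since this is equivalent to $\sigma<3/(N+2)$, which follows from (15). A complex pair of eigenvalues therefore crosses the imaginary axis transversally.

At the crossing put $w=Y-Y_0$. Eliminating $X$ gives $w''-(h+H')w'+hH=0$, where

$$h=-\frac{2w}N-\frac{w^2}{N^2},\qquad H=-X_0+H_2w^2+H_3w^3,$$
$$H_2=1-\frac2N+\Lambda Y_0,\qquad H_3=\frac1N-\frac1{N^2}-\frac\sigma3,\qquad\Lambda=\frac2N-\frac1{N^2}-\sigma>0 .$$

For an equation $w''+(\alpha_1w+\alpha_2w^2)w'+k_1w+k_2w^2+O(w^3)=0$ with $k_1>0$, the first Lyapunov coefficient has the sign of $\alpha_1k_2/k_1-\alpha_2$ (from the formula in Ref. [10], Sec. 3.4). Here

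$$\alpha_1=\frac2N-2H_2,\qquad\alpha_2=\frac1{N^2}-3H_3,\qquad\frac{k_2}{k_1}=\frac1{2N},$$

so that

$$\alpha_1k_2/k_1-\alpha_2=3H_3-H_2/N=-\Lambda\,(Y_0/N-1)<0 .$$

The bifurcation is nondegenerate and supercritical. It therefore persists in (16) for small $\varepsilon>0$.

### C. Stability in the full superlattice

At the bifurcation point, the linearized equations for $(d_j,q_j)$ with $j\le N-2$ are closed and block triangular. The first well contributes the eigenvalue $-2s$. Each other well contributes the block

$$\begin{pmatrix}-(A_1+v_1/2)/\beta&v_1/2\beta\\2s&-2s\end{pmatrix},\qquad A_1=s\,v_1\,\partial_dG(E_1,0),$$

which is stable if $A_1>0$.

At this equilibrium $G(E_1,0)=G(E_1,x)=0$, with $0<x=O(\varepsilon^3)$ and $E_1=E_c-\varepsilon+O(\varepsilon^2)$. On $[0,x]$ we have $\partial_d^2G=-2\chi\varepsilon+O(\varepsilon^2)<0$. Strict concavity gives $A_1>0$. All eigenvalues other than the Hopf pair thus have negative real part, and the small cycles are stable in the full system.

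Finally, $E_1$ is nonconstant on these cycles, because $E_1=\phi-\varepsilon(Y+4s_1\chi\varepsilon^2X)/N$ and the Hopf eigenvector has a nonzero $Y$ component at $\varepsilon=0$. If $J$ were constant, $E_1$ would be a nonconstant periodic solution of the scalar equation $\beta\dot E_1=J-s\,v(E_1)$. This is impossible, and Theorem 4 follows. ∎

## VI. Discussion

Equation (5) gives the exact photoexcitation up to which the uniform state attracts every solution at every bias. It involves only $v(E)$, which Ref. [2] identifies with the current–voltage curve at low laser power.

The current does not appear in (9) and (10). Estimate (12) therefore also holds under a time-dependent bias or with an external circuit, provided the fields stay positive and bounded. The condition $v(0)=0$ serves to confine the fields. For an everywhere positive curve, such as the two Lorentzians of Ref. [2], the proof applies to every solution confined to a compact range of fields, with the infimum (5) taken over that range.

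The results relate to earlier work as follows.

Wacker et al. [3] treated the doped model, which has no holes. They proved linear stability when all wells have positive differential mobility, or when doping times length is small, and gave a sufficient doping for stable domains. Theorem 2(a) adapts the disc argument of their Lemma 3 to the complex, frequency-dependent coupling produced by the holes. Theorem 1 is nonlinear, global and sharp, and Theorem 2(b) covers wells of negative differential mobility.

Carpio et al. [6] used a comparison principle to study fronts in doped superlattices at fixed current. Our proof allows an arbitrary current by treating one well at a time. It combines two standard tools: a weighted maximum norm for a cooperative system, and the cascade argument of input-to-state stability [11]. The amplification in Theorem 3 is an instance of convective instability [12].

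Undamped oscillations are well known in related settings. Bonilla et al. [4] described them by matched asymptotics for a doped superlattice with excess charge at the contact. Moscoso et al. [5] and Perales et al. [7] mapped Hopf bifurcations with numerical continuation in doped and photoexcited models, respectively. Arana et al. [8] found oscillations numerically with Ohmic contacts and field-dependent recombination. Theorem 4 adds a proof of existence and stability, with an explicit criterion, for the original neutral contact. Its cycles are small and their space charge lies in the last two wells, so they differ from recycling fronts.

Some questions remain. We have not treated $\gamma=\gamma_*$, removed the logarithms in Theorem 3(a) unconditionally, or evaluated $N_0$. Nor have we determined the shape of the metastable profile or the frequency of its transient oscillations.

## Appendix: Linear stability of the domain solutions

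Linearize about a nondecreasing steady profile, with disturbances $(e_j,\hat n_j,\hat p_j,\hat J)\,e^{\lambda t}$. Since $n_j+p_j\ge2s$, Eqs. (1) and (3) determine $\hat n_j$ and $\hat p_j$ from $e_j-e_{j-1}$ when $\operatorname{Re}\lambda>-2s$. What remains is

$$Q_je_j=\hat J+b_je_{j-1},\qquad\sum_je_j=0,\tag{A1}$$

where

$$Q_j=\beta\lambda+a_j+b_j,\qquad a_j=J\,\frac{v'(E_j)}{v_j},\qquad b_1=0,\qquad b_j=v_j\,\frac{\lambda+n_j}{\lambda+n_j+p_j}\quad(j\ge2).$$

Let $\operatorname{Re}\lambda\ge0$ and $j\ge2$. Since $n_j\ge p_j$, the number $b_j/v_j$ lies in the disc with diameter $[\frac12,1]$. Hence $\cos\arg b_j\ge\varrho\equiv2\sqrt2/3$. Also $\operatorname{Im}b_j$ has the sign of $\operatorname{Im}\lambda$, so $\operatorname{Re}(\lambda\bar b_j)\ge0$. For $a_j>0$ it follows that

$$|Q_j|\ge\operatorname{Re}(Q_j\bar b_j)/|b_j|\ge|b_j|+\varrho\,a_j.\tag{A2}$$

The resulting bound on $|Q_j|$ also holds for $j=1$.

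*Proof of Theorem 2(a).* Since $(1+\varrho)/(1-\varrho)=17+12\sqrt2$, there is $\alpha>0$ with $|a_j-\alpha|<\varrho a_j$ for all $j$. No $Q_j$ vanishes, so an eigenvector has $\hat J\ne0$, and we set $\hat J=1$. The quantities $w_j=1-(\beta\lambda+\alpha)e_j$ satisfy

$$Q_jw_j=a_j-\alpha+b_jw_{j-1}.$$

By (A2) and induction, $|w_j|<1$ for all $j$. But $\sum e_j=0$ requires $\sum w_j=N$, a contradiction. ∎

*Proof of Theorem 2(b).* For $j\ge2$, $(\lambda+n_j+p_j)Q_j$ is a quadratic with positive leading coefficient, and it is negative at $\lambda=-n_j-p_j$. Its zeros are therefore real, and at least one is negative. Since $Q_j(0)=b_j(0)f'(E_j)$, the other zero has the sign of $-f'(E_j)$.

Let $a_L$ and $a_H$ be the values of $Jv'/v$ at $E_L$ and $E_H$, and put $Y_{L,H}=\beta\lambda+a_{L,H}$. Solve the recursion in (A1) with $\hat J=1$. Then $e_j=1/Y_L$ for $j\le k$. The quantities $r_i=Y_LY_H\,e_{k+i}-Y_L$ obey

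$$Q_{k+i}\,r_i=b_{k+i}\,r_{i-1}+(a_H-a_{k+i})Y_L,\qquad r_0=a_H-a_L.\tag{A3}$$

They do not depend on $k$ or $N$. Define

$$\Psi(\lambda)=\frac{Y_LY_H}{N}\sum_je_j=\beta\lambda+\bar a+\frac1N\sum_{i=1}^{N-k}r_i,\qquad\bar a=\frac{ka_H+(N-k)a_L}{N}.$$

Up to sign, the determinant of (A1) is the holomorphic function

$$\mathcal D(\lambda)=\frac{N\,\Psi(\lambda)}{Y_H}\prod_{j=2}^NQ_j .$$

We first bound $\sum r_i$. Since $f'(E_H)>1$, the wall converges geometrically, so $\sum_i|a_H-a_{k+i}|<\infty$. By (A2), there are constants $i_0$, $\vartheta<1$ and $C$ such that, for $i\ge i_0$ and $\operatorname{Re}\lambda\ge0$,

$$|b_{k+i}/Q_{k+i}|\le\vartheta,\qquad|Y_L/Q_{k+i}|\le C .$$

The $\lambda$-derivatives of $b_j$ and $Q_j$ are uniformly bounded for $\operatorname{Re}\lambda\ge-s$. After adjusting $\vartheta$ and $C$, these bounds therefore hold on a half-plane $\operatorname{Re}\lambda\ge-\eta_0$ with $\eta_0>0$. We take $\eta_0$ so small that this half-plane contains no negative zero of any $Q_j$.

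For the finitely many $i<i_0$, the same ratios are bounded away from the positive zeros of the $Q_{k+i}$. By (A3), $\sum_i|r_i|$ is thus bounded, uniformly in $N$ and $k$, on this half-plane outside fixed neighborhoods of the positive zeros of $Q_{k+1},\dots,Q_N$.

Suppose $f'(E_j)>0$ for all $j\ge2$. There are then no such zeros, and the eigenvalues with $\operatorname{Re}\lambda\ge0$ are the zeros of $\Psi$. Cauchy's estimate gives $\Psi'=\beta+O(1/N)$ there. For large $N$ we have $\operatorname{Re}\Psi'>0$ on this convex set, so $\Psi$ is injective on it. By conjugation symmetry, any zero is real. On $[0,\infty)$, $\Psi$ increases to $+\infty$, so the state is stable exactly when $\Psi(0)>0$. At $\lambda=0$ we have $e_j=dE_j/dJ$, and hence

$$\Psi(0)=a_La_H\,\frac{d\phi}{dJ}.$$

Since $a_H>0$, this gives the second condition in (13).

Suppose instead that $f'(E_j)<0$ for some $j\ge2$. Then $Q_j$ has a positive zero $\lambda_0$, one of finitely many determined by the wall. Choose $r>0$ so that the disc $|\lambda-\lambda_0|\le2r$ lies in the open right half-plane and contains no other such zero. On at least one of the circles $|\lambda-\lambda_0|=r$ and $|\lambda-\lambda_0|=2r$, we have $|\beta\lambda+\bar a|\ge\beta r/2$. On both, $\Psi-(\beta\lambda+\bar a)=O(1/N)$. For large $N$, Rouché's theorem shows that $\mathcal D$ has as many zeros inside that circle as $(\beta\lambda+\bar a)\prod_{j\ge2}Q_j$. It therefore has at least one, and the state is unstable. ∎

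## References

[1] S. H. Kwok et al., Phys. Rev. B **51**, 10171 (1995).

[2] L. L. Bonilla, J. Galán, J. A. Cuesta, F. C. Martínez and J. M. Molera, Phys. Rev. B **50**, 8644 (1994); cond-mat/9406088.

[3] A. Wacker, M. Moscoso, M. Kindelan and L. L. Bonilla, Phys. Rev. B **55**, 2466 (1997); cond-mat/9707245.

[4] L. L. Bonilla, M. Kindelan, M. Moscoso and S. Venakides, SIAM J. Appl. Math. **57**, 1588 (1997); cond-mat/9611239.

[5] M. Moscoso, J. Galán and L. L. Bonilla, SIAM J. Appl. Math. **60**, 2029 (2000).

[6] A. Carpio, L. L. Bonilla, A. Wacker and E. Schöll, Phys. Rev. E **61**, 4866 (2000); cond-mat/0003258.

[7] A. Perales, L. L. Bonilla, M. Moscoso and J. Galán, Int. J. Bifurcation Chaos **11**, 2817 (2001).

[8] J. I. Arana, L. L. Bonilla and H. T. Grahn, Phys. Rev. B **81**, 035322 (2010); arXiv:0912.4897.

[9] N. Fenichel, J. Differential Equations **31**, 53 (1979).

[10] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, New York, 1983).

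[11] E. D. Sontag, IEEE Trans. Automat. Control **34**, 435 (1989).

[12] R. J. Deissler, J. Stat. Phys. **40**, 371 (1985).
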